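\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ThmInt}{Theorem}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\sH{\mathscr{H}}
\def\tH{\widetilde{\mathscr{H}}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\eps{\varepsilon}
\def\la{\lambda}
\def\La{\Lambda}
\def\ph{\varphi}
\DeclareMathOperator{\id}{id}

\title{Counting generalized rescaling limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Favre and Gong attach a tree of generalized rescaling limits to any sequence of complex rational maps of degree $d\ge2$. They show that at most $4d^2-8d+5$ cycles of vertices of this tree are not post-critically finite. We replace this bound by $3\delta-1\le 6d-7$, where $\delta\ge1$ is the number of grand orbits of critical points with infinite forward orbit.

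The bound $3\delta-1$ is attained for every $\delta$, and the best bound in degree $d$ is asymptotic to $6d$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

When a sequence $f=(f_n)$ of complex rational maps of degree $d\ge2$ diverges in moduli space, one of its iterates may still converge, in suitable coordinates, to a map of degree at least $2$. These rescaling limits are central to the work of Epstein~\cite{Ep00} and DeMarco~\cite{De07} on quadratic maps. Kiwi~\cite{Ki15} proved that at most $2d-2$ dynamically independent ones fail to be post-critically finite (PCF). There is no such bound for PCF limits, even after discarding monomials, as shown by Arfeux--Cui~\cite{AC16} and Luo~\cite{Lu20}.

A sequence can degenerate at several speeds at once. To record this, Favre and Gong~\cite{FG26} introduced generalized rescalings, or $g$-rescalings, whose limits may be defined over non-Archimedean fields. They form a rooted tree $\cR(f)$ on which $f$ induces an automorphism $\sigma_f$. Denote by $N(f)$ the number of $\sigma_f$-orbits of non-PCF vertices. The main theorem of~\cite{FG26} bounds this number in terms of $d$. The estimate obtained there is
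\[N(f)\le 4d^2-8d+5,\]
and comes from multiplying the height of the tree by its width~\cite[Corollary~6.14]{FG26}. The examples of~\cite[\S7.3]{FG26} exhibit $2d-1$ such orbits. We know of no later improvement on either side.
\[\diamond\]

Our bound is expressed through the invariant that appears in Epstein's form of the Fatou--Shishikura inequality~\cite{Ep99}. View $f$ as a single rational map over the ultrapower of $\C$. A \emph{tail} is the grand orbit of a critical point whose forward orbit is infinite. Let $\delta(f)\le 2d-2$ be the number of tails. When $\delta(f)=0$, all vertices are PCF.

\begin{ThmInt}\label{thm:1}
Let $f$ be a sequence of complex rational maps of degree $d\ge2$ with $\delta(f)\ge1$. Then
\[N(f)\le 3\delta(f)-1.\]
For every integer $\delta\ge1$, equality holds for some sequence with $\delta(f)=\delta$.
\end{ThmInt}

The examples giving equality have many preperiodic critical points. A second construction puts almost all critical points to use. Let $N_d$ be the maximum of $N(f)$ over all sequences of degree $d$.

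\begin{ThmInt}\label{thm:2}
For every $d\ge2$, we have
\[6d-36\,d^{\log2/\log3}\le N_d\le 6d-7.\]
In particular, $N_d\sim 6d$ as $d\to\infty$.
\end{ThmInt}

As in~\cite{FG26}, vertices whose limit has degree $1$ count as non-PCF. Our examples only use limits of degree at least $2$, so both theorems also hold for the restricted tree $\cR_+(f)$ of~\cite[Theorem~1]{FG26}. We do not determine the exact value of $N_d$ for $d\ge3$. One has $N_2=3$ by~\cite[Theorem~7.1]{FG26}.
\[\diamond\]

Kiwi's argument distributes the tails of a vertex among its children. At most $\delta(f)$ vertices lose a tail in this process, and the problem is to count the other ones, which we call \emph{tight}.

At a tight vertex, the post-critical set spans a tree with finitely many branch points. Its edge lengths form an eigenvector with eigenvalue $1$ for Thurston's matrix~\cite{DH93}. Trees of this kind go back to Shishikura~\cite{Sh89}; see also~\cite{AC16,Lu20}. We show that the eigenvalue leaves a trace on the Archimedean behaviour of some tail. If an edge is periodic, Rivera-Letelier's fixed point formula produces a new parabolic petal, a pair of indifferent cycles, or an attracting cycle. Otherwise the eigenvalue forces a multiplicative relation between leading coefficients. Lavrentiev's inequality then shows that either a tail falls into a superattracting basin, or the map has a piece resembling a degenerate Latt\`es map. This mirrors the equality case of the Gr\"otzsch inequality in Thurston's theory. Each tail accounts for at most two tight vertices. A normal family argument saves the last unit.

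The examples are assembled from the parabolic degeneration of quadratic maps studied in~\cite{Ep00,De07,Ki15}. We glue pieces by adding small poles along a cycle, an algebraic relative of Shishikura's construction of Herman rings~\cite{Sh87}.
\[\diamond\]

Section~\ref{sec:gen} sets up the language and reduces the problem to tight vertices. Sections~\ref{sec:neutral} and~\ref{sec:traps} treat indifferent and attracting cycles respectively. Tight vertices are classified in \S\ref{sec:tight}, and the upper bound is proved in \S\ref{sec:count}. The examples occupy \S\ref{sec:examples}.

\section{Generalities}\label{sec:gen}

We use~\cite{Mi06} for complex dynamics and~\cite{Be19} for dynamics on the Berkovich line.

\subsection{Places and spheres}
Fix a non-principal ultrafilter. Following~\cite{FG26}, we write $\sH_0$ for the ultrapower of $\C$, and $\sH_\eps$ for the field attached to a scale $\eps$. Thus $\sH_{(1)}=\C$, and for $\eps<(1)$ the field $\sH_\eps$ is complete and non-Archimedean with residue field $\tH_\eps$. These fields are algebraically closed and contain $\C$. For $\eps<\eta<(1)$ they are linked by places that are trivial on $\C$:
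\[\sH_0\dashrightarrow\sH_\eps\dashrightarrow\tH_\eps\dashrightarrow\sH_\eta\dashrightarrow\C.\]
For $z$ in any of them, $\|z\|\in[0,\infty]$ is the modulus of its image in $\P^1(\C)$. We write $z\ll w$ if $\|z/w\|=0$, and use this relation to compare sizes.

Let $K\dashrightarrow k$ be one of these places or a composite of them. A \emph{$k$-sphere} over $K$ is a coordinate on $\P^1(K)$, taken up to M\"obius maps with good reduction. It determines a reduction map onto $\P^1(k)$, whose fibres are the \emph{directions} at this $k$-sphere. We identify directions with points of $\P^1(k)$, and also call them discs. Type II points over $\sH_\eps$ are the $\tH_\eps$-spheres. A $\C$-sphere is simply called a \emph{sphere}. Given $K\dashrightarrow k\dashrightarrow k'$, each $k'$-sphere \emph{lies in} the $k$-sphere defined by the same coordinate, and can be viewed as a $k'$-sphere over $k$.

Two distinct $k$-spheres $S,S'$ admit coordinates $z$ and $z/\rho$, where $\rho$ reduces to $0$. The annulus $A(S,S')$ is the set where both $z$ and $\rho/z$ reduce to $0$. The coordinates $z/r$ with $r\in A(S,S')$ form the open segment from $S$ to $S'$. As in any tree, two segments with a common origin meet along an initial segment.

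A non-constant rational map $\ph$ sends $S$ to the unique $k$-sphere $\ph(S)$ for which the reduction $\ph_S$ is non-constant. The common zeros of the reduced numerator and denominator are the \emph{holes}, or bad directions. We write $o(1)$ for a function whose values reduce to $0$.

\begin{lemma}\label{lem:local}
Let $\ph\in K(z)$ be non-constant.
\begin{enumerate}
\item The preimage of a disc containing at most one critical value is a disjoint union of discs. The preimage of an annulus containing none is a disjoint union of annuli. On each component, $\ph(z)=z^m(1+o(1))$ in suitable coordinates.
\item A hole is mapped onto $\P^1(K)$. Any other direction $a$ is mapped onto $\ph_S(a)$ with degree $\deg_a\ph_S$. The direction $\ph_S(a)$ contains a critical value if $a$ is critical for $\ph_S$, and two distinct ones if $a$ is a hole.
\item If $\ph$ is injective on $A(S,S')$, it maps this annulus onto $A(\ph(S),\ph(S'))$, and reads $z(1+o(1))$ in suitable coordinates.
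\end{enumerate}
\end{lemma}

These facts are standard over complete fields of residue characteristic $0$, see~\cite[\S6.3]{Ber93},~\cite[\S1]{Ki14} and~\cite[\S\S3--4]{Ki15}. In each degree they are first-order statements. They therefore hold for all our places, because the theory of algebraically closed non-trivially valued fields of residue characteristic $0$ is complete~\cite{Ro56}.

Given $P\subset\P^1(K)$, a \emph{node} of $P$ is a direction containing at least two points of $P$. The second part of the next lemma is Kiwi's argument~\cite[\S4]{Ki15}.

\begin{lemma}\label{lem:kiwi}
\begin{enumerate}
\item If $P'$ contains $\ph(P)$ and the critical values of $\ph$, then $\ph_S$ maps nodes of $P$ to nodes of $P'$.
\item Suppose that $\ph$ fixes $S$, and that $P$ is forward invariant and contains the critical values. Then the reduction $P_S$ of $P$ is forward invariant under $\ph_S$, and contains its critical values and the images of the holes. Every infinite orbit in $P_S$ is eventually the reduction of an orbit in $P$.
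\end{enumerate}
\end{lemma}

\begin{proof}
If $\ph_S(a)$ contains at most one point of $P'$, Lemma~\ref{lem:local} shows that $a$ contains at most one point of $\ph^{-1}(P')$. This gives (1). The first assertion of (2) follows from Lemma~\ref{lem:local}~(2). For the second, start after the last hole met by the orbit, and pick a point of $P$ in that direction.
\end{proof}

\subsection{The tree of $g$-rescalings}
In this language, a vertex $v$ of $\cR(f)$ is a periodic $\sH_\eps$-sphere over $\sH_0$, for some scale $\eps=\eps(v)$. Its limit $g_v$ is the reduction of the first return map. The map $\sigma_f$ is the action of $f$, and $v\le w$ means that $w$ lies in $v$. A periodic $\sH_\eps$-sphere whose limit has degree at least $2$ is a vertex exactly when $\eps=(1)$ or the limit does not have potential good reduction. We use the following results from~\cite[Theorems~4.6, 4.7, 4.9, 4.11, 5.7, 5.9, 6.1, 6.4 and~6.10]{FG26}.

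\begin{thm}[Favre--Gong]\label{thm:FG}
\begin{enumerate}
\item The tree $\cR(f)$ has finite height, and the limit at its root has degree $d$. Every vertex below a non-PCF vertex is non-PCF. Vertices with $\eps(v)=(1)$ or $\deg g_v=1$ have no children.
\item Let $v$ be any other vertex. Exactly one child of $v$ lies in each repelling type II periodic point $x$ of $g_v$. It is called the baby of $x$, and the tangent return map at $x$ has good reduction there.
\item Every remaining child $w$ has a limit of degree $1$, and lies in an indifferent periodic point $x$. Some iterate of $g_v$ fixing $w$ has a hole at $x$ whose image in $w$ has an infinite orbit.
\end{enumerate}
\end{thm}

Vertices are always counted modulo $\sigma_f$. Iterates of $f$ carry the members of a cycle to one another and semi-conjugate their return maps. By Lemma~\ref{lem:kiwi}, they send nodes of post-critical sets to nodes. We refer to this as \emph{moving along the cycle}. When several periodic objects are involved, we pass to an iterate fixing all of them.

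\subsection{Tails and tight vertices}
A tail of a map $g$ is \emph{attached} to the cycle of a $k$-sphere $S$ if it contains an orbit $(G^j(z))_{j\ge0}$ lying in pairwise distinct directions at $S$, where $G$ is an iterate of $g$ fixing $S$. These directions eventually form an orbit of $G_S$. Three distinct points are separated by exactly one $k$-sphere. Hence a tail is attached to at most one cycle of $k$-spheres, and two vertices to which the same tail is attached are comparable modulo $\sigma_f$.

For $\deg g_v\ge2$, let $\cT(v)$ be the set of tails of $g_v$. If $w$ is a child of $v$ with $\deg g_w\ge2$, Lemma~\ref{lem:kiwi} lifts each tail of $g_w$ to a tail of $g_v$ attached to $w$. We choose such lifts, and lift the tails of the root to $f$ in the same way. Each $\cT(v)$ then becomes a set of tails of $f$. It contains the sets $\cT(w)$ of its children, and these are pairwise disjoint.

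\begin{defi}
A non-PCF vertex $v$ with $\deg g_v\ge2$ is \emph{tight} if $\cT(v)$ is the union of the sets $\cT(w)$ over its children with $\deg g_w\ge2$.
\end{defi}

\begin{lemma}\label{lem:nontight}
At most $\delta(f)$ non-PCF vertices are not tight.
\end{lemma}

\begin{proof}
Say that a tail is lost at $v$ if it belongs to $\cT(v)$ and to no $\cT(w)$ with $w>v$. Each tail is lost at most once.

Let $w$ be a child of $v$ as in Theorem~\ref{thm:FG}~(3), and consider the last hole in the orbit given there. Its image contains two distinct critical values, and all later directions are mapped bijectively. We obtain two distinct tails attached to $w$. They are lost at $v$, since they are attached to an indifferent cycle. So a non-tight vertex with $\cT(v)\ne\emptyset$ and $j$ children of degree $1$ loses at least $\max\{1,2j\}\ge1+j$ tails, and a tight vertex has no such children.
\end{proof}

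\section{Indifferent cycles and neutral tails}\label{sec:neutral}

A tail is \emph{neutral} if it is attached to a periodic sphere whose return map is not a PCF map of degree at least $2$, and its reduced orbit does not converge to an attracting cycle. Here attracting includes superattracting. Let $\nu(v)$ be the number of neutral tails in $\cT(v)$.

\subsection{Rivera domains}
Let $g$ be a map of degree at least $2$ over $\sH_\eps$, with $\eps<(1)$. We recall some results of Rivera-Letelier~\cite{RL03}, for which see also~\cite[\S2]{Ki14} and~\cite[Chapters~9--10]{Be19}. An indifferent type II periodic point is in the Julia set if and only if it has a hole with infinite orbit. A periodic Fatou component $U$ that is not attracting is a \emph{Rivera domain}: its return map is bijective, and $\partial U$ is a finite set of periodic type II Julia points. If an iterate $G$ fixes $U$ and each point of $\partial U$, then
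\begin{equation}\label{eq:rivera}
\sum_z m_z=2+\sum_{x\in\partial U}(m_x-2).
\end{equation}
Here $z$ ranges over the rigid fixed points of $G$ in $U$, and $m_z$ is the multiplicity of $z$. The number $m_x$ is the multiplicity of the direction containing $U$ as a fixed point of $T_xG$.

We call \emph{anchors} of $U$ its rigid periodic points and these boundary directions. For an iterate fixing it, an anchor has a \emph{residual multiplier} in $\tH_\eps^*$.

\begin{lemma}\label{lem:anchors}
One of the following holds.
\begin{enumerate}
\item[(a)] There are exactly two anchors. Their residual multipliers are inverse to each other and are not roots of unity.
\item[(b)] There is an integer $l\ge1$ such that, for every anchor, $g^j$ fixes it with residual multiplier $1$ if and only if $l$ divides $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
There are at least two anchors by~\eqref{eq:rivera}. An iterate fixing two anchors fixes the segment between them pointwise. On the surrounding annuli it reads $\la z(1+o(1))$, so the residual multipliers are inverse to each other. If it fixes a third anchor, its tangent map at the branch point is a M\"obius map with three fixed points, and these multipliers equal $1$.

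Thus, when (a) fails, some $g^j$ fixes an anchor with residual multiplier $1$. It remains to show that any such $g^j$ does the same to every other anchor. It acts with finite order on the hull of the orbits of the two anchors. Suppose that the fixed part of the segment joining them stopped at an interior point. The tangent map there would be a translation with a second periodic point, hence the identity, and the fixed part would extend further. So the whole segment is fixed.
\end{proof}

\subsection{Counting petals}
Let $h$ be a rational map, no iterate of which is the identity. For a periodic point $z$ whose multiplier is a root of unity, let $l_z$ be the least integer such that $h^{l_z}$ fixes $z$ with multiplier $1$, and let $m_z$ be the multiplicity of this fixed point. In characteristic $0$, this multiplicity does not change under further iteration. The integer
\[\pi(h)=\sum_z\frac{m_z-1}{l_z}\]
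is the number of cycles of petals. It is finite by the Leau--Fatou theorem and the Lefschetz principle.

Call a vertex $v$ \emph{parabolic} if $\eps(v)<(1)$, $\deg g_v\ge2$, and $g_v$ has a Rivera domain with at least three anchors.

\begin{prop}\label{prop:neutral}
Let $v$ be a vertex with $\deg g_v\ge2$.
\begin{enumerate}
\item The number of parabolic vertices $w\ge v$ is at most $\nu(v)-\pi(g_v)$.
\item If $g_v$ has a rigid cycle whose multiplier satisfies $\|\la\|=1$, then $\nu(v)\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
At the trivial scale both statements are classical. Each cycle of petals attracts an infinite critical orbit, and there is no indifferent cycle when all infinite critical orbits converge to attracting cycles. We argue by descending induction, and assume $\eps(v)<(1)$. Write $T_x$ for the tangent return map at a periodic type II point $x$ of $g_v$. We make two observations.

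First, suppose that $x$ is an indifferent Julia point, and that $T_x$ has a fixed point with $\|\la\|=1$. Then a neutral tail of $g_v$ is attached to $x$. Indeed, a hole with infinite orbit provides an attached tail. After iterating, the image of $\la$ in $\C$ is either $1$ or not a root of unity. Choose a coordinate in which $T_x(z)=\la z+1$ and the tail passes through $0$. The tail is attached to the sphere of this coordinate, where there is no attracting cycle.

Second, suppose that $x$ is repelling, with baby $w$. Then $\pi(T_x)\le\pi(g_w)$. Indeed, parabolic points of $T_x$ reduce to parabolic points of $g_w$. Let $a$ be one of the latter. By good reduction, for every multiple $j$ of $l_a$, the fixed points of $T_x^j$ reducing to $a$ have total multiplicity $m_a$. So these points and their multiplicities do not depend on $j$. The parabolic ones therefore satisfy $l_z=l_a$ and $\sum(m_z-1)\le m_a-1$.

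We now prove (1). Each parabolic point of $g_v$ belongs to a Rivera domain $U$ of type (b), and $l_z$ is the integer $l$ of Lemma~\ref{lem:anchors}. Formula~\eqref{eq:rivera} for $g_v^l$ reads
\[\sum_{x\in\partial U}(m_x-1)-\sum_z(m_z-1)=\#\{\text{anchors of }U\}-2\ge0.\]
Divide by $l$ and sum over $U$. This gives $\pi(g_v)\le\sum_x\pi(T_x)$, where $x$ runs over the cycles of type II Julia points, with strict inequality if $v$ is parabolic. An indifferent cycle contributes $1$ if $T_x$ is a translation, and $0$ otherwise. In the first case it carries a neutral tail belonging to no $\cT(w)$. A repelling cycle contributes at most $\pi(g_w)$. Adding the inequalities for the children gives (1).

For (2), the cycle lies in a Rivera domain. By Lemma~\ref{lem:anchors}, some boundary point $x$ has a periodic direction whose multiplier satisfies $\|\la\|=1$. If $x$ is indifferent, use the first observation. If $x$ is repelling, apply the induction hypothesis to its baby.
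\end{proof}

\section{Attracting fixed points}\label{sec:traps}

In this section $K$ is any of our fields, with its place to $\C$. We allow $K=\C$, in which case directions are points.

\subsection{Trapped orbits}
A fixed point $s$ of $T\in K(z)$ is \emph{contracting} at a sphere $c$ if, in a coordinate of $c$ with $s=0$, there are real numbers $r>0$ and $\theta<1$ such that
\[T(z)\ne0\quad\text{and}\quad\|T(z)/z\|\le\theta\qquad\text{whenever } z\ne0,\ \|z\|\le r.\]
An orbit containing such a point $z$ is infinite, and we say that it is \emph{trapped} by $s$. These properties pass to iterates of $T$.

\begin{lemma}\label{lem:trap}
Suppose that $s$ is contracting for $T$ at $c$.
\begin{enumerate}
\item If $T=\psi\circ\ph$, then $\ph(s)$ is contracting for $\ph\circ\psi$ at $\ph(c)$, and $\ph$ sends trapped orbits to trapped orbits.
\item If $c$ lies in a fixed $k$-sphere $S$, then the reduction of $s$ is not a hole, and is contracting for $T_S$ at $c$.
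\item An orbit trapped by $s$ is trapped by no other fixed point. If it is attached to a fixed $k$-sphere $S$, then $c$ can be chosen in $S$, and the reduced orbit is trapped by the reduction of $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{\|z\|\le r\}$, the map $\ph$ omits $\psi^{-1}(\infty)$ and takes the value $\ph(s)$ only at $s$. In a coordinate of $\ph(c)$ vanishing at $\ph(s)$, we thus have $\ph(z)=z^mu(z)$, where $\|u(z)\|$ is close to a positive constant when $\|z\|$ is small. This gives (1).

Since $T$ has no pole in $\{\|z\|\le r\}$, no direction at $S$ in this set is a hole. The estimate therefore passes to $T_S$. Zeros of $T_S$ lift to zeros of $T$, which proves (2).

For (3), take an orbit $(z_j)$ in this set and rescale the coordinate so that $z_1=1$. Then $s$ is contracting at the new sphere, with $r=1$. This sphere separates $z_0,z_1,z_2$, so it depends only on the orbit. It lies in $S$ if we started far enough along an attached orbit, and (2) applies. In this sphere the reduced orbit converges to the reduction of $s$. A second trapping point $s'$ would have $\|s'\|=0$, and hence $s'=s$ because $s'$ is fixed.
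\end{proof}

\begin{lemma}\label{lem:attract}
Let $\deg T\ge2$, and let $P$ be a forward invariant set containing the critical values. Let $s$ be a fixed point with multiplier $\|\mu\|<1$ that traps no orbit in $P$. Then $\mu=0$.

Moreover, let $\zeta$ be a coordinate vanishing at $s$, with its pole in $P$, such that $T=\zeta^m+\cdots$. Then $T=\zeta^m(1+o(1))$ on $\{\zeta\ll1\}$, this disc meets $P$ only at $s$, and $0$ is isolated in the reduction of $P$.
\end{lemma}

\begin{proof}
Take a coordinate with $s=0$ and $\infty\in P$. Write $T=a\zeta^m+\cdots$, with $a=1$ if $m\ge2$. Given $p\in P\setminus\{0,\infty\}$, let $p_0\in P$ be a smallest non-zero element among $p$, $T(\infty)$ and the critical values. By Lemma~\ref{lem:local}, the component of $T^{-1}\{\zeta\ll p_0\}$ containing $0$ is a disc with no other zero of $T$. It omits $\infty$, so
\begin{equation}\label{eq:koebe}
T=a\zeta^m(1+o(1))\qquad\text{when }a\zeta^m\ll p_0.
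\end{equation}

Suppose $m=1$. A point $p$ exists, since otherwise $T$ would be a monomial. Rescale so that $p_0=1$. If $\|\mu\|=0$, then $p_0$ is trapped. Otherwise the reduction $R$ of $T$ has a non-critical attracting fixed point at $0$, and $s$ is contracting at this sphere. The reduction of $P$ contains $1$, $\infty$ and the critical values of $R$. It therefore contains an infinite orbit converging to $0$: this is Fatou's theorem if $\deg R\ge2$, and is clear if $\deg R=1$. Again a point of $P$ is trapped.

Hence $m\ge2$. If $p\ll1$ for some $p$, then $p_0$ is trapped by~\eqref{eq:koebe}. So there is no such $p$, and the proof of~\eqref{eq:koebe} applies with $p_0=1$. Thus $s$ is contracting at the sphere of $\zeta$, and the last assertion follows.
\end{proof}

\subsection{Bridges}
A \emph{bridge} is a pair of non-constant rational maps $(T,\ph)$ such that $s_0=\ph(0)$ and $s_\infty=\ph(\infty)$ are superattracting fixed points of $T$, possibly equal. Choose coordinates $\zeta_0,\zeta_\infty$ vanishing at these points, in which $T$ has leading coefficient $1$. Write
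\[\zeta_0\circ\ph\sim(Az)^{m_0}\ \text{ at }0,\qquad \zeta_\infty\circ\ph\sim(B/z)^{m_\infty}\ \text{ at }\infty.\]
The product $\La=AB$ is well defined up to a root of unity, and is unchanged by rescaling $z$.

\begin{prop}\label{prop:bridge}
Let $(T,\ph)$ be a bridge, and let $P$ be a forward invariant set for $T$ containing the critical values of $T$ and $\ph$. Suppose that $s_0$ and $s_\infty$ trap no orbit in $P$. Then $\|\La\|\ge1$.

If $\|\La\|=1$, rescale $z$ so that $A=1$. Then $\ph$ sends the sphere of $z$ to a sphere $c$ fixed by $T$. Let $R$ and $\Phi$ be the reductions of $T$ and $\ph$, and set $E=\{\Phi(0),\Phi(\infty)\}$.
\begin{enumerate}
\item The directions in $E$ contain $s_0$ and $s_\infty$, and no other point of $P$. They are isolated in the reduction of $P$. Both $s_0$ and $s_\infty$ are contracting at $c$.
\item The map $R$ is PCF of degree at least $2$. Each point of $E$ is totally invariant, all other cycles are repelling, and $\Phi^{-1}(E)=\{0,\infty\}$.
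\end{enumerate}
\end{prop}

We use Lavrentiev's inequality~\cite[Chapter~IV]{Go69}. If $W_0\ni0$ and $W_\infty\ni\infty$ are disjoint simply connected domains, then the conformal radii at $0$ of $W_0$ and $1/W_\infty$ have product at most $1$. Equality holds only for the two sides of a circle centred at $0$.

\begin{proof}
Choose $\zeta_0$ and $\zeta_\infty$ as in Lemma~\ref{lem:attract}. The component of $\ph^{-1}\{\zeta_0\ll1\}$ containing $0$ is a disc with no other point of $\ph^{-1}(P)$. It omits $\infty$, so it equals $\{Az\ll1\}$. The corresponding disc at $\infty$ is $\{B/z\ll1\}$. If $\La\ll1$, these discs cover $\P^1(K)$, and so do their images. Then $T$ has at most two fixed points, both simple, which is impossible. If $\La\gg1$, there is nothing to prove.

We may therefore assume $A=1$ and $0<\|B\|<\infty$. Both discs are directions at the sphere of $z$. Hence $\zeta_0$ and $\zeta_\infty$ are coordinates of the same sphere $c$, and (1) follows from Lemma~\ref{lem:attract}.

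Take a small B\"ottcher disc of $R$ around $\Phi(0)$, meeting the reduction of $P$ only at its centre. Its successive pullbacks have the same property. So the B\"ottcher coordinate $\beta$ extends to a conformal map from the immediate basin onto the unit disc. The component $W_0$ of the $\Phi$-preimage of this basin containing $0$ is uniformized by $(\beta\circ\Phi)^{1/m_0}$, and has conformal radius $1$. In the same way we get a domain $W_\infty$ of radius $1/\|B\|$. These domains are disjoint, since the two basins are disjoint or equal and $W_0$ contains a single preimage of $\Phi(0)$. Lavrentiev's inequality gives $\|\La\|\ge1$.

If equality holds, $W_0$ is the unit disc and $\beta\circ\Phi(z)=z^{m_0}$. Hence
\[R\circ\Phi(z)=\Phi(z^m),\]
where $m$ is the local degree of $T$ at $s_0$. It follows that $\deg R=m$ and that both points of $E$ are totally invariant. The finite set $\Phi^{-1}(E)$ is totally invariant under $z^m$, so it equals $\{0,\infty\}$. The critical values of all iterates of $R$ lie in $E$ or among the critical values of $\Phi$, so $R$ is PCF. Finally, a cycle outside $E$ is the image of a cycle of $z^m$ on the unit circle, so it is repelling.
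\end{proof}

\section{The structure of tight vertices}\label{sec:tight}

\subsection{The post-critical tree}
Let $v$ be a tight vertex, $g=g_v$, and $P$ the post-critical set of $g$. Nodes now refer to $P$. Let $X$ be the set of branch points of the convex hull of $P$ in the Berkovich line. The components of the hull of $X$ minus $X$ are called \emph{edges}. The nodes at points of $X$ are exactly the initial directions of edges, and we also call them the \emph{ends} of these edges.

By tightness, every tail of $g$ is attached to a repelling cycle with a non-PCF baby, and distinct tails follow distinct grand orbits of directions. Two consequences will be used repeatedly. There is no indifferent type II periodic point in the Julia set. And no infinite orbit in $P$, under any iterate, stays in a connected subset of the Fatou set.

\begin{lemma}\label{lem:markov}
Let $G$ be an iterate of $g$.
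\begin{enumerate}
\item The set $X$ is finite and forward invariant, and has at least two points.
\item The set $G^{-1}(X)$ cuts each edge into sub-edges. On the annulus around a sub-edge $e'$, the map $G$ is a covering, of some degree $m(e')$, of the annulus around an edge.
\item Suppose that a rigid fixed point $s$ of $G$ is contracting at a sphere lying in a type II point $x$. Then the direction of $s$ at $x$ is not a node.
\end{enumerate}
\end{lemma}

\begin{proof}
All but finitely many points of $P$ lie in pairwise disjoint directions at a finite set of periodic points. So $X$ is finite. Its complement consists of annuli disjoint from $P$ and discs containing at most one point of $P$. By Lemma~\ref{lem:local}, the complement of $G^{-1}(X)$ has the same description with respect to $G^{-1}(P)\supset P$. Therefore $X\subset G^{-1}(X)$, and (2) holds. If $X$ were a single point, the complement of $G^{-1}(X)$ would consist of discs. Then $X$ would be totally invariant, and $g$ would have potential good reduction.

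In (3), the direction is an invariant disc, hence lies in the Fatou set. All its rigid points other than $s$ have infinite orbits, so none of them belongs to $P$.
\end{proof}

\begin{defi}
A tight vertex $v$ is \emph{branching} if two of its children, distinct modulo $\sigma_f$, satisfy $\nu\ge1$. A tail in $\cT(v)$ is \emph{trapped at $v$} if its orbit of directions is trapped by a node, under an iterate of the tangent return map. In that case $v$ is called \emph{trapping}. A tight vertex that is neither parabolic, branching nor trapping is of \emph{Latt\`es type}.
\end{defi}

\begin{prop}\label{prop:trapping}
A tail is trapped at no more than one vertex, and a trapped tail is not neutral.
\end{prop}

\begin{proof}
The second assertion is Lemma~\ref{lem:trap}~(3) with $k=\C$. Suppose that a tail is trapped at $v$ and at $v'>v$. Moving along the cycle with Lemma~\ref{lem:trap}~(1), we may assume that both statements concern the same orbit. Apply Lemma~\ref{lem:trap}~(3) to the tangent map at $v$. The orbit is then trapped by a rigid fixed point $s$ of an iterate of $g_{v'}$. Apply the lemma again at the type II point $x'$ of $g_{v'}$ to which the orbit is attached. The only fixed direction trapping it there is the direction of $s$, which is not a node by Lemma~\ref{lem:markov}~(3).
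\end{proof}

\subsection{Vertices of Latt\`es type}

\begin{prop}\label{prop:lattes}
Let $v$ be of Latt\`es type. There exist an iterate $G$ of $g$ and a finite non-empty set $Y$ of type II points with the following properties.
\begin{enumerate}
\item For $y\in Y$, the point $x_y=G^2(y)\in X$ is fixed by $G$. The pair $(T_y,\ph_y)$ formed by the tangent maps of $G$ at $x_y$ and of $G^2$ at $y$ is a bridge, and its points $s_0,s_\infty$ are nodes.
\item There are positive integers $n_y$ such that $\prod_y\La_y^{n_y}=1$.
\item Each bridge, together with the reduction of $P$ at $x_y$, falls in the equality case of Proposition~\ref{prop:bridge}.
\end{enumerate}
Let $c_y$ and $E_y$ be given by that proposition, and call $c_y$ \emph{active} if it has a node outside $E_y$. Then some $c_y$ is active. If $c_y$ is not active, no tail of $g$ is attached to $x_y$.
\end{prop}

\begin{proof}
Choose $G$ so that it maps each point of $X$, and each end, to a fixed one.

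\smallskip
\emph{Step 1: every fixed end is critical.} Suppose that an edge $e=(x,x')$ has a non-critical fixed end. The first sub-edge is mapped isometrically onto $e$, so it equals $e$. The annulus around $e$ is then contained in a Rivera domain $U$.

Suppose $x\in U$, and take three directions at $x$ meeting $P$. Each one either meets $\partial U$ or contains a point of $P\cap U$. Such a point has a finite orbit, and is therefore periodic. So $U$ has three anchors, which is excluded since $v$ is not parabolic. The same applies to $x'$. Hence $\partial U=\{x,x'\}$, and $U$ has no rigid periodic point. By~\eqref{eq:rivera}, applied to all iterates, we are in case (a) of Lemma~\ref{lem:anchors}. Let $\la$ and $\la^{-1}$ be the multipliers of the two ends.

Both $x$ and $x'$ are repelling. If $\|\la\|\ne1$, then $v$ is trapping by Lemmas~\ref{lem:attract} and~\ref{lem:kiwi}. If $\|\la\|=1$, both babies satisfy $\nu\ge1$ by Proposition~\ref{prop:neutral}. As $v$ is not branching, $g^j(x)=x'$ for some $j$. The segments $g^{ij}(e)$ then follow one another without backtracking, because the two directions at each junction have distinct multipliers $\la^{-1}$ and $\la$. This contradicts the periodicity of $x$.

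\smallskip
\emph{Step 2: the relation.} Let $\mathcal B$ be a minimal non-empty set of edges containing the images of all sub-edges of its members. The lengths satisfy
\[\ell(e)=\sum_{e'\subset e}\frac{\ell(G(e'))}{m(e')}.\]
This says that $\ell=M\ell$ for an irreducible non-negative rational matrix $M$ indexed by $\mathcal B$. By the Perron--Frobenius theorem, $M$ has a left eigenvector $(n_e)$ of eigenvalue $1$ with positive integer entries.

Some edge of $\mathcal B$ has a fixed end. So $M$ is primitive, and that edge is properly subdivided by Step 1. Replacing $G$ by an iterate, we may assume that each edge of $\mathcal B$ is the image of a sub-edge of an edge of $\mathcal B$, with neither endpoint in $X$. Let $Y$ be the set of subdivision points inside the edges of $\mathcal B$. At $y\in Y$, label the two directions along the edge by $0$ and $\infty$. Then (1) holds by Step 1.

For each end $a$ of a sub-edge, choose a coordinate $\zeta_a$ of its base point for which $a$ is the direction $0$. We normalize these coordinates so that the tangent map of $G$ has leading coefficient $1$ at every $a$. This is possible at fixed ends, since they are critical, and then at the other ends by pulling back. On the annulus around an edge or sub-edge $e$ with ends $a,b$, we have $\zeta_a\zeta_b=q_e(1+o(1))$. Here $o(1)$ refers to the place $\sH_\eps\dashrightarrow\tH_\eps$, and $q_e$ is defined modulo units reducing to $1$. Lemma~\ref{lem:local}~(1) gives the first of the identities
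\[q_{G(e')}=q_{e'}^{m(e')},\qquad \prod_{e'\subset e}q_{e'}=q_e\prod_{y\in Y\cap e}\La_y.\]
For the second, use $z$ and $q_e/z$ at the ends of $e$. If $y$ is the type II point of $z/r$, its two normalized coordinates have leading terms $Az/r$ and $Br/z$. The two halves of $e$ then have parameters $Br$ and $Aq_e/r$, whose product is $q_e\La_y$. Repeat this for each $y$.

Raise the second identity to the power $n_e$ and multiply over $\mathcal B$. After clearing denominators, all the $q_e$ cancel by the first identity and the choice of $(n_e)$. Taking a further power to remove roots of unity, we obtain (2). Since $v$ is not trapping, Proposition~\ref{prop:bridge} gives $\|\La_y\|\ge1$ for all $y$, and (3) follows.

\smallskip
\emph{Step 3: active spheres.} Suppose that $c_y$ is not active. Then no direction at $c_y$ contains two points of the reduction of $P$ at $x_y$. So $T_y$ and $\ph_y$ have no holes. In particular, the baby of $x_y$ is the PCF vertex $c_y$, and no tail is attached to $x_y$. Moreover, the only nodes at $x_y$ are $s_0$ and $s_\infty$, and their only preimages under $\ph_y$ are $0$ and $\infty$. Since nodes map to nodes, every node at $G(y)$ is the image of $0$ or $\infty$, and hence is an end of an edge of $\mathcal B$.

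Every endpoint of an edge of $\mathcal B$ has the form $G(y)$. If no $c_y$ were active, $\mathcal B$ would thus contain all edges, by connectedness. Every fixed point of $X$ would be some $x_y$. This is impossible, since a tail is attached to one of them.
\end{proof}

\subsection{Drifting tails}
Let $c$ be an active sphere of $v$. A tail in $\cT(v)$ \emph{drifts to $c$} if it is attached to a sphere $c'\ne c$ with the following properties. An iterate of $g$ fixes $c$ and $c'$, and maps $A(c,c')$ bijectively onto itself. The direction at $c'$ containing $c$ is attracting, and the reduced orbit converges to it. This direction is not critical. By Lemma~\ref{lem:local}~(3), drifting is preserved when moving along the cycle.

\begin{prop}\label{prop:drift}
A cycle of active spheres comes from a unique vertex $v$ of Latt\`es type. One can assign to it a tail in $\cT(v)$ that is attached to it or drifts to it. This tail is not neutral, and different cycles receive different tails.
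\end{prop}

\begin{proof}
Suppose that the cycle comes from both $v$ and $v'>v$. Moving along it, we obtain a node $s'$ of $v'$, at a type II point $x'$, which is contracting at a sphere $c=c_y$ of $v$. Its reduction at $c$ is attracting, so it belongs to $E_y$. It is thus the reduction of $s=s_0$ or $s=s_\infty$. By Lemma~\ref{lem:trap}~(2), the images of $s$ in $v'$ and in $x'$ are contracting at $c$. The second image is therefore the only fixed point in its direction at $c$, and equals $s'$. This contradicts Lemma~\ref{lem:markov}~(3).

Now let $c$ be active for $v$. If one of its nodes has an infinite orbit, a tail is attached to $c$. Otherwise, after replacing $G$ by an iterate, $c$ has a fixed node outside $E$. Take it to be the direction $0$. Its multiplier $\la\in\C$ satisfies $|\la|>1$.

Let $Z$ consist of two points of $P$ in this node, together with all critical values of $G$ in it. Translate so that $0\in Z$, and let $\rho$ be a largest element of $Z$. By Lemma~\ref{lem:local}~(1), applied to $\{\rho\ll z\ll1\}$, there is $b\ll1$ such that $G(z)=\la(z-b)(1+o(1))$ for $\rho\ll z-b\ll1$. Set $\rho_1=b$ if $\rho\ll b$, and $\rho_1=\rho$ otherwise. Then
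\begin{equation}\label{eq:linear}
G(z)=\la z(1+o(1))\qquad\text{for }\rho_1\ll z\ll1.
\end{equation}
The sphere $c'$ of $z/\rho_1$ is fixed, and its return map $R'$ has multiplier $1/\la$ at $\infty$. The reduction of $P$ at $c'$ contains an infinite orbit converging to $\infty$. If $\deg R'\ge2$, this is Fatou's theorem. If $R'$ is affine and $\rho_1=\rho$, one of the points $0,1$ is not fixed. If $\rho\ll b$, then $R'(w)=\la(w-1)$ does not fix $0$. Lemma~\ref{lem:kiwi} now gives a tail drifting to $c$.

In both cases the tail is not neutral. As $R'$ has a non-critical attracting fixed point, a drifting tail is attached to no active sphere. It remains to exclude that one orbit drifts to two distinct spheres $c$ and $c^*$. The segments from $c'$ to $c$ and to $c^*$ would start in the same direction. Their interior spheres are fixed by an iterate of $f$, with M\"obius return maps of infinite order. So neither $c$ nor $c^*$ is interior to the other segment. The segments then separate at an interior sphere with three fixed directions, which is absurd.
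\end{proof}

\section{The upper bound}\label{sec:count}

\subsection{The count}
Write $\delta=\delta(f)$, and let $\nu$ be the number of neutral tails of $f$. The preceding results give the following bounds.
\begin{center}
\begin{tabular}{lll}
non-PCF vertices & at most & by\\ \hline
not tight & $\delta$ & Lemma~\ref{lem:nontight}\\
parabolic & $\nu$ & Proposition~\ref{prop:neutral}\\
branching & $\max\{\nu-1,0\}$ & disjointness of the sets $\cT(w)$\\
trapping & $\delta-\nu$ & Proposition~\ref{prop:trapping}\\
of Latt\`es type & $\delta-\nu$ & Propositions~\ref{prop:lattes} and~\ref{prop:drift}
\end{tabular}
\end{center}
When $\nu\ge1$, the sum is $3\delta-1$. The next proposition settles the remaining case, and completes the proof of the upper bounds in Theorems~\ref{thm:1} and~\ref{thm:2}.

\begin{prop}\label{prop:last}
If $\delta\ge1$ and $\nu=0$, there are at most $2\delta-1$ tight vertices.
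\end{prop}

\subsection{Proof of Proposition~\ref{prop:last}}
Suppose that there are $2\delta$ tight vertices. Then every tail is trapped at some vertex, and different tails at different vertices. Each vertex of Latt\`es type has exactly one cycle of active spheres, and every tail is assigned to such a cycle. A tail cannot be attached to its assigned cycle: being trapped, it would converge to a point of $E$, against Proposition~\ref{prop:bridge}~(1). So all tails drift.

Choose a tail $\tau$ whose trapping vertex $u$ is maximal. It is trapped by a node $s$ at a type II point $x$ of $g_u$. It drifts from a sphere $c'$ to an active sphere $c$ of a vertex $v$. Moving along the cycle, we assume that these statements concern the same orbit. In particular $c'$ lies in $x$.

\smallskip
\emph{Step 1: $v<u<c$.} The vertices $u$ and $v$ are distinct and comparable. If $u<v$, then $c$ lies in $x$. Consider an iterate $T$ of the tangent map at $x$ fixing $c$ and $c'$. The direction at $c'$ containing $c$ is not critical, and is not a hole of $T$ by Lemma~\ref{lem:trap}. So $T$ is injective on it, which contradicts $\deg T_c\ge2$. Hence $v<u$.

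Set $K=\sH_{\eps(u)}$. If $c$ did not lie in $u$, the parameter $\rho_1$ of~\eqref{eq:linear} would reduce to $0$ in $K$. In the coordinate $w=\rho_1/z$, an iterate of $g_u$ would read $\la^{-1}w(1+o(1))$ for all $w\ll1$. The point $w=0$ would be contracting at $c'$ and would trap $\tau$. Its direction at $x$ would be $s$ by Lemma~\ref{lem:trap}~(3), contradicting Lemma~\ref{lem:markov}~(3). So $c$ lies in $u$, and~\eqref{eq:linear} holds over $K$ for an iterate $F$ of $g_u$.

\smallskip
\emph{Step 2: reduction of the bridges.} Reduce the bridges of $v$ to $K$, in the coordinates of Proposition~\ref{prop:bridge}. The leading terms defining $\La_y$ survive this reduction. We obtain bridges $(T'_y,\ph'_y)$ over $K$ satisfying the same relation $\prod\La_y^{n_y}=1$.

By Lemma~\ref{lem:kiwi}, a critical value of $T'_y$ or $\ph'_y$ with infinite orbit follows a tail attached to the $K$-sphere containing $c_y$. This can happen only when $c_y$ is active, and hence in the cycle of $c$. In that case there is a rational map $\psi_y$ semi-conjugating $T'_y$ to an iterate of $g_u$, and the tail is attached to $u$.

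Let $\tau'\ne\tau$ be attached to $u$. By maximality of $u$, it is trapped at a vertex below $u$. It also drifts. By Lemma~\ref{lem:trap}, its reduction in some sphere therefore converges to a non-critical attracting fixed point that is not a hole of the corresponding iterate of $g_u$.

\smallskip
\emph{Step 3: specialization.} Any finite subset of $K$ can be replaced by germs of meromorphic functions of $t$ at $0$, while preserving its algebraic relations over $\C$, the non-vanishing of its elements, and their images in $\P^1(\C)$. The latter become the values at $t=0$. To see this, invert the unbounded elements and take the $\C$-algebra generated. The place defines a point of the associated irreducible variety. Choose a holomorphic disc through this point on which none of the given non-zero elements vanishes identically.

Apply this to $g_u$, the maps $T'_y,\ph'_y,\psi_y$, their critical points, the coordinates used above, and one point far along each tail attached to $u$. We include the resultants and normalized coefficients of these maps, and the zeros and poles of $F$ in the coordinates $z$ and $z/\rho_1$. For small $t\ne0$ we get complex bridges of the same degrees, with $\prod\La_y(t)^{n_y}=1$. Finite orbits remain finite. Each tail $\tau'\ne\tau$ converges under $g_{u,t}$ to an attracting cycle with non-zero multiplier.

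Consider the orbit $z_j(t)=F_t^j(z_0(t))$ coming from $\tau$, in the coordinate of $c$. Since $z_j(t)/\rho_1(t)$ converges as $t\to0$ to the reduced orbit at $c'$, we have $z_j(0)=0$ for all $j$. By~\eqref{eq:linear}, there are constants $C,r>0$ and $\kappa>1$ such that
\[|F_t(z)|\ge\kappa|z|\qquad\text{for }C|\rho_1(t)|\le|z|\le r\text{ and small }t\ne0.\]
Starting further along the orbit, we may assume $|z_0(t)|>C|\rho_1(t)|$. For each small $t\ne0$, some $z_j(t)$ then has modulus greater than $r$. So the family $(z_j)$ is not normal at $t=0$.

Choose three non-zero repelling periodic points of $F_c$ whose cycles avoid the holes. They persist holomorphically for $F_t$. By Montel's theorem, there are arbitrarily small $t\ne0$ for which some $z_j(t)$ is one of these points.

Fix such a $t$. Semi-conjugacies preserve superattracting fixed points. So no critical value of any specialized bridge has an infinite orbit converging to one. Proposition~\ref{prop:bridge} over $\C$ gives $|\La_y(t)|\ge1$ for all $y$, and the relation forces equality. Hence $s_0$ is totally invariant under $T'_y$. It follows that $T'_y$ has the same degree as its reduction at $c_y$. For active $c_y$, this means that an iterate of the limit at a vertex in the cycle of $u$ has potential good reduction. This contradiction ends the proof.\qed

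\section{Examples}\label{sec:examples}

A \emph{word} is a finite sequence of non-constant complex rational maps, its \emph{letters}, applied from left to right. It acts on a cyclically ordered family of copies of $\P^1(\C)$, with one copy in front of each letter. If all letters have degree at most $2$, its \emph{weight} is the number of quadratic letters.

For a sequence of rational maps, let $N_+$ count the $\sigma$-orbits of non-PCF vertices whose limit has degree at least $2$. For a sequence of words, $N_+$ refers to the composite maps. Let $\Psi(m)$ be the maximum of $N_+$ over sequences of words of weight at most $m$. We shall bound $\Psi$ from below, and then convert words into single maps.

\subsection{A diagonal argument}

\begin{lemma}\label{lem:diag}
Let $(H_n)$ and $(G_n)$ be sequences of rational maps of fixed degrees at least $2$, and let $l\ge1$. Suppose that $F_{n,t}$ are rational maps of bounded degree and $M_{n,t}$ are M\"obius maps such that, for each $n$ and outside finite sets,
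\[F_{n,t}\to H_n,\qquad M_{n,t}F_{n,t}^lM_{n,t}^{-1}\to G_n\qquad(t\to0).\]
Suppose also that $M_{n,t}$ and $M_{n,t}F_{n,t}^iM_{n,t}^{-1}$, for $0<i<l$, converge to constants. If the $t_n$ are small enough, then $F=(F_{n,t_n})$ satisfies $N_+(F)\ge N_+(H)+N_+(G)$. The first convergence alone gives $N_+(F)\ge N_+(H)$.
\end{lemma}

\begin{proof}
Choose a scale $\eta$ smaller than the scales of the roots of $\cR(H)$ and $\cR(G)$. For normalized coefficients, a convergence $[P:Q]\to[P_0:Q_0]$ as above means that $PQ_0-QP_0\to0$. Take $t_n$ so that all these errors are at most $\exp(-1/\eta_n)$. Then $\id$ and $M$ define distinct $\tH_\eta$-spheres, of exact periods $1$ and $l$ under $F$. Their return maps are the reductions of $H$ and $G$. So they contain copies of $\cR_+(H)$ and $\cR_+(G)$, with the same limits and no further identifications under $\sigma_F$.
\end{proof}

In particular, we may add a small simple pole to a map, or to an identity letter, without decreasing $N_+$. Thus $\Psi(k)$ is attained by words consisting of exactly $k$ quadratic letters.

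\subsection{A chain of parabolic degenerations}\label{sec:chain}
Fix $k\ge1$. Take small parameters $s,r_1,\dots,r_{k-1}$, and $y\in\C^k$ close to $(-1,\dots,-1)$. Set $p_1=1$ and $p_{j+1}=p_j/r_j$ for $j<k$. Consider the word $C=(S_1,\dots,S_k,L)$, where
\[S_j(z)=z\Bigl(1+\frac{s^2y_j^2p_j}{z-p_j}\Bigr),\qquad L(z)=-(1+s)z.\]
The point $a_j=p_j(1+sy_j)$ is critical for $S_j$, with image $a_j'=p_j(1+sy_j)^2$. All letters fix $\infty$, and this cycle has multiplier $-1/(1+s)$. Indices $j$ are taken modulo $k$.

\begin{lemma}\label{lem:chain}
For small non-zero $s,r_1,\dots,r_{k-1}$, there is a parameter $y^0$ with the following properties. For each $j$, the orbit of $a_j'$ passes near $-p_j$ and returns near $p_j$. It is then sent to $p_{j+1}$ by $S_j$, followed by $L$ if $j=k$, and finally to $\infty$ by $S_{j+1}$. It meets no critical point. The $k$ values of $1/z$ at these final points are local coordinates in $y$ near $y^0$.

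For $s=1/n$ and $r_j=\exp(-n^j)$, the resulting sequence has $N_+\ge3k-1$ and at most $k$ tails.
\end{lemma}

\begin{proof}
For $z/p_j$ near $\pm1$ and $i\ne j$, the function $S_i(z)/z=1+O(s^2)$ is holomorphic in the parameters, including at $r=0$. In the coordinate $z=p_j(1+sw)$, two turns of the word therefore give
\begin{equation}\label{eq:parabolic}
w\longmapsto w+2+y_j^2/w+O(s).
\end{equation}
So $a_j$ returns at $w=2y_j+2+O(s)$. Since $S_j(z)/p_j=(1+sw)(w+sy_j^2)/w$, the required point $p_{j+1}$, or $L^{-1}(p_1)$, has a preimage $w$ that is holomorphic in the parameters and is $O(s)$. At $s=0$ the equations become $2y_j+2=0$. The implicit function theorem gives $y^0$ and the transversality.

We now count vertices. For each $j$, formula~\eqref{eq:parabolic} gives a vertex at the trivial scale with limit $w+2+1/w$. This limit is parabolic, hence not PCF. At the scale $(1/\log n)$, the coordinate $z/p_j$ gives a quadratic limit with a repelling type II cycle of period $2$. At the scale $(n^{-j})$, for $1\le j<k$, the coordinate $z$ gives a limit with two repelling type II fixed points, those of $z$ and $z/p_{j+1}$. None of these non-Archimedean limits has potential good reduction, and each lies below a non-PCF vertex. We have found $k+k+(k-1)$ distinct orbits.

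The critical points of the composite are preimages of the $2k$ critical points of the letters, and $k$ of the latter are preperiodic. So there are at most $k$ tails.
\end{proof}

By the upper bound, this sequence has exactly $k$ tails and $N=3k-1$. This completes the proof of Theorem~\ref{thm:1}.

\subsection{Inserting a word along a cycle}

\begin{lemma}\label{lem:insert}
Let $H_u$ be a holomorphic family of words, and $(q_i)_{i\in\Z/\ell\Z}$ a cycle of $H_0$ of exact length $\ell$ and multiplier $\la\ne0,1$. Let $G$ be a word of $k$ quadratic letters, and let $0\le i_1<\dots<i_{k+1}<\ell$.
\begin{enumerate}
\item For each $j$, one can add a term with at most one simple pole to the letter applied at time $i_j$, so that the resulting family $F_{t,u}$ has the limits $H_0$ and $G$ as $(t,u)\to0$, in the sense of Lemma~\ref{lem:diag}. Away from $q_{i_j}$, the added term is holomorphic in $(t,u)$ and vanishes at $t=0$.
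\item Suppose that $u\in\C^k$ and that these $k+1$ letters are distinct identity letters. For $j\le k$, let $z_j(t,u)$ and $z_j^*(t,u)$ be holomorphic, with $z_j(0,0)=q_{i_j}\ne z_j^*(0,0)$. Suppose that the functions $z_j(0,u)-q_{i_j}(u)$ are local coordinates, where $q_i(u)$ continues the cycle. Then there is $u(t)\to0$ for which the $j$-th modified letter sends $z_j$ to $z_j^*$, for all $j\le k$. These $k$ equations are transverse in $u$, and the derivative of the letter at $z_j$ tends to $\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates in which all $q_i$ are finite. The composite of $G$ has a non-critical fixed point, whose orbit we place at $\infty$. After affine changes of coordinates, $G$ consists of letters $w+\rho_j/(w-w_j)$ with $\rho_j\ne0$, followed by a map $\kappa w+\kappa'$.

Let $h_i$ be the derivative at $q_i$ of the letter applied at time $i$. Set $\sigma_0=1$ and $\sigma_{i+1}=h_i\sigma_i$, except that $\sigma_{i+1}=h_i\sigma_i/\la$ for $i=i_{k+1}$. Then $\sigma_\ell=1$. For centres $b_i$ near $q_i$, add the terms
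\[\frac{t^4\sigma_i\sigma_{i+1}\rho_j}{z-b_i-t^2\sigma_iw_j}\quad(i=i_j,\ j\le k),\qquad h_i\Bigl(\frac\kappa\la-1\Bigr)\frac{t(z-b_i)}{z-b_i+t}\quad(i=i_{k+1}).\]
Let $F^{(i)}$ be the modified letter at time $i$, with the term added for that time omitted. We impose $b_{i+1}=F^{(i)}(b_i)$, with $t^2\sigma_{i+1}\kappa'$ subtracted when $i=i_{k+1}$. At $t=0$ these are the equations of the cycle. Since $\la\ne1$, they have a holomorphic solution $b(t,u)$. In the coordinates $z=b_i+t^2\sigma_iw$, the letters converge to those of $G$ at the times $i_j$, and to the identity at the other times. This proves (1).

For (2), write $i=i_j$. The equations $z_j-b_i=t^2\sigma_i(w_j+t^2\xi_j)$ define a holomorphic map $u(t,\xi)$ with $u(0,\xi)=0$. For $t\ne0$ it is locally invertible in $\xi$. The image of $z_j$ is $z_j+\sigma_i\rho_j/\xi_j$, which converges to the M\"obius map $q_i+\sigma_i\rho_j/\xi_j$. We can thus solve for $\xi$ by the implicit function theorem. The derivative at $z_j$ has order $t^{-4}$.
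\end{proof}

\subsection{Using the preperiodic critical points}
The chain leaves its $k$ critical points $a_j$ unused. We remove them by gluing two chains to each other along these points. To make this possible, we first arrange the points $a_j$ of one chain on a cycle that closes up after a single turn.

\begin{prop}\label{prop:recursion}
For every $k\ge1$, we have $\Psi(3k+3)\ge2\Psi(k)+6k-2$.
\end{prop}

\begin{proof}
Let $G$ be a sequence of words with $k$ quadratic letters attaining $\Psi(k)$, and let $C$ be the sequence of Lemma~\ref{lem:chain}. We work with a fixed index $n$, and keep $y$ as a parameter. After each step, we fix $t$ small enough for Lemma~\ref{lem:diag} to apply. The periods involved do not depend on $n$.

\smallskip
\emph{Step 1.} Add an identity letter after each $S_j$, and one more before $L$. Apply Lemma~\ref{lem:insert} to insert $G$ along the cycle $\infty$. We obtain a word
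\[(S_1,D_1,\dots,S_k,D_k,D',L).\]
The orbit of $a_{j-1}$ reaches $\infty$ transversally, just in front of $D_j$. By part (2) of the lemma, we can have $D_j$ send it to $q_j:=D_j(a_j')$. The points $q_1,\dots,q_k$ then lie in this order on one cycle, which is repelling for small $t$.

Let $q_j(y)$ be the continuation of this cycle. The $k$ transverse equations just imposed hold to first order whenever the functions $D_j(a_j')-q_j(y)$ vanish to first order. These functions are therefore local coordinates in $y$.

\smallskip
\emph{Step 2.} Add an identity letter after each $D_j$, and a second one after $D_k$. Insert another copy of $G$ along the new cycle, at the points $q_j$. We obtain a word
\[F=(S_1,D_1,A_1,\dots,S_k,D_k,A_k,A',D',L).\]
By Lemma~\ref{lem:insert}~(2), we can have $A_j$ send $D_j(a_j')$ to $a_{j+1}$ for $j<k$. For $j=k$, we choose as target the preimage of $a_1$ under $L\circ D'\circ A'$ that is close to $L^{-1}(a_1)$.

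Now $F$ has weight at most $3k+2$, and $N_+(F)\ge2\Psi(k)+3k-1$. It has a cycle closing up after one turn, which is critical exactly at the letters $S_j$. Place this cycle at $\infty$. After affine changes of coordinates,
\[F=(Q_1,B_1,\dots,Q_k,B_k),\qquad Q_j(w)=\kappa_j(w-c_j)^2,\]
where each $B_j$ is a word in letters of the form $w+\rho/(w-w_0)$. Rescaling the coordinate on $B_j$ by $\gamma_j$ multiplies $\kappa_j$ by $\gamma_j/\gamma_{j-1}^2$. So the numbers $\kappa_j\in\C^*$ can be prescribed.

\smallskip
\emph{Step 3.} Take a new copy of $C$, with parameter $y$ near $y^0$. Let $B_j^t$ be the conjugate of $B_j$ by $z=a_j'+t^2w$, and let $Z(z)=z/(1+tz^2)$. Consider the word
\[W=(S_1,B_1^t,\dots,S_k,B_k^t,L,Z).\]
It has weight at most $3k+3$, and converges to $C$ as $(t,y)\to(0,y^0)$. We choose $y$ so that $F$ is also a limit.

Follow the point $a_j'$, starting just after $B_j^t$, along the itinerary of Lemma~\ref{lem:chain}, until it arrives near $\infty$ in front of $Z$. On the way it avoids the critical points and the centres of the words $B_i^t$. Hence its final position $1/z=e_j(t,y)$ is holomorphic, and the functions $e_j(0,y)$ are local coordinates. Define $y(t,\xi)$ by the equations $e_j=t\xi_j$.

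The point $a_j'+t^2w$ arrives at $1/z=t\xi_j+\alpha_jt^2w+o(t^2)$, with $\alpha_j\ne0$. Then $Z$ sends it to
\[\frac{\xi_j}{1+t\xi_j^2}+\alpha_jtw+o(t).\]
Let $\xi_j^0$ be the point near $p_{j+1}$ that $S_j\circ\dots\circ S_1$ sends to $a_{j+1}$, and let $\beta_j\ne0$ be the derivative there. For $j=k$, take $\xi_k^0=a_1$ and $\beta_k=1$. Set $\sigma_{j+1}=\alpha_j\beta_j$, and normalize $F$ so that $\kappa_j=\frac12S_j''(a_j)\sigma_j^2$. By the implicit function theorem, there is $\xi(t)\to\xi^0$ such that $a_j'+t^2w$ arrives in front of $S_{j+1}$ at
\[a_{j+1}+t\sigma_{j+1}(w-c_{j+1})+o(t).\]
Its image under $S_{j+1}$ is $a_{j+1}'+t^2Q_{j+1}(w)+o(t^2)$.

Thus the return map in the coordinate $z=a_1+t\sigma_1(w-c_1)$ converges to the composite of $F$. The earlier visits in front of $S_1$ have either a different limiting centre or size $t^2$, so this is the first return. Lemma~\ref{lem:diag} gives $N_+(W)\ge N_+(F)+3k-1$.
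\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}
Set $\alpha=\log2/\log3$ and $\Delta(m)=6m-\Psi(m)+32$. Lemma~\ref{lem:chain} gives $\Delta(m)\le3m+33$, so $\Delta(m)\le36m^\alpha$ for $1\le m\le5$. For $m\ge6$, choose $k\ge1$ with $3k+3\le m\le3k+5$. Proposition~\ref{prop:recursion} and induction give
\[\Delta(m)\le2\Delta(k)\le36(3k)^\alpha\le36m^\alpha.\]

The lower bound is trivial for $d\le3$. Let $d\ge4$, and take words with $d-3$ quadratic letters attaining $\Psi(d-3)$. Use Lemma~\ref{lem:insert}~(1) to insert them along a repelling cycle of length $d-2$ of the one-letter word $z^2$. The resulting maps have degree at most $d$, and we make the degree equal to $d$ by adding a small pole if necessary. By Lemma~\ref{lem:diag},
\[N_d\ge\Psi(d-3)\ge6d+14-36(d-3)^\alpha\ge6d-36d^\alpha.\]
The upper bound was proved in \S\ref{sec:count}.\qed

\end{document}
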